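\documentclass[notitlepage, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{\vspace{-1.5cm}A short proof that pseudo-random graphs have a large hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diskin, Krivelevich, Markbreit and Zhukovskii proved that an $(n,d,\lambda)$-graph whose ratios $\lambda/d$ and $d/n$ are sufficiently small has an induced cycle of length $\Omega(n/d)$. We give a short deterministic proof, which uses only the expander mixing lemma and one extremal choice of an induced path. It yields a cycle of length $(1-3\lambda/d)n/d$. The same argument gives length $\Omega(n/d)$ whenever the second eigenvalue is at most $(1-\epsilon)d$, for any fixed $\epsilon>0$.
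\end{abstract}

\section{Introduction and main results}
How long an induced cycle, or \textit{hole}, must a graph with well-distributed edges contain? For the binomial random graph $G(n,d/n)$, this question was studied by Frieze and Jackson~\cite{FJ87}, \L uczak~\cite{L93} and Suen~\cite{S92}. Dragani\'c, Glock and Krivelevich~\cite{DGK22} then showed that the answer is typically $(2+o_d(1))\frac{\ln d}{d}n$.

The standard deterministic counterpart of $G(n,d/n)$ is an \textit{$(n,d,\lambda)$-graph}: a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_n$ satisfy $|\lambda_2|,|\lambda_n|\le\lambda$ (see the survey~\cite{KS06}). Dragani\'c and Keevash~\cite{DK25} found an induced path of length $\frac{n}{64d}$ in such graphs when $\lambda<d^{3/4}/100$ and $d<n/10$. Diskin, Krivelevich, Markbreit and Zhukovskii~\cite[Theorem 1]{DKMZ25} proved that, for some absolute constants $\delta_1,\delta_2,\delta_3>0$, the conditions $\lambda/d\le\delta_1$ and $d\le\delta_3n$ force an induced cycle of length at least $\delta_2n/d$. They also showed that the order $n/d$ cannot be improved under these conditions. Their proof runs a depth-first search on a random induced subgraph, and relies on estimates from~\cite{DK23} for the expansion and the components of that subgraph. Recently, Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM26} obtained the stronger bound $\Omega(n\log(d/\lambda)/d)$ by a multi-scale development of this method.

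We give a short proof of the theorem of~\cite{DKMZ25}, in the following explicit form.

\begin{theorem}\label{th: hole}
Let $G$ be an $(n,d,\lambda)$-graph, and suppose that
\[
L\coloneqq\left(1-\frac{3\lambda}{d}\right)\frac{n}{d}>2.
\]
Then $G$ has an induced cycle of length greater than $L$.
\end{theorem}

If $\lambda/d\le 1/6$ and $d\le n/5$, then $L\ge \frac{n}{2d}>2$. Hence Theorem~\ref{th: hole} contains \cite[Theorem 1]{DKMZ25}, with $\delta_1=1/6$, $\delta_2=1/2$ and $\delta_3=1/5$. Decreasing $\delta_1$ brings $\delta_2$ arbitrarily close to $1$, whereas the value given in~\cite{DKMZ25} is $1/150$. We do not recover the logarithmic factor of~\cite{DLKM26}, or the results of~\cite{DKMZ25} on percolated graphs.

The only property of $G$ that we need is that deleting a short path, together with its neighbours, leaves exactly one large component. Write $N[P]$ for the set of vertices that lie on $P$ or have a neighbour on $P$, and regard the empty set as an induced path.

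\begin{theorem}\label{th: component}
Let $G$ be a graph, let $k\ge2$ be an integer and let $m\ge0$. Suppose that for every induced path $P$ on at most $k$ vertices, $G-N[P]$ has exactly one component with more than $m$ vertices. Then $G$ has an induced cycle of length at least $k+2$.
\end{theorem}

Statements of this kind are known in structural graph theory, where they descend from the path argument of Gy\'arf\'as~\cite{G87}. For $m=n/2$, Theorem~\ref{th: component} is essentially the balanced separator theorem of Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e~\cite{CPPT20} for graphs without long holes; see~\cite[Section 2.2]{GLPPR21} for that formulation. Earlier, Kosowski, Li, Nisse and Suchan~\cite{KLNS15} used dominating paths to show that a graph with maximum degree $\Delta$ and no induced cycle longer than $\ell$ has treewidth at most $(\ell-1)(\Delta-1)+2$. Either result, combined with the fact that expanders have no small balanced separators, gives Theorem~\ref{th: hole} up to the constants. This connection seems to have gone unnoticed in the work on pseudo-random graphs.

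Our contribution is to make this connection and to give a direct proof, which assumes none of these results. The idea of extending a path towards the large component is Gy\'arf\'as's. In place of a search procedure or a tree-decomposition, we choose one path that makes the large component as small as possible, and observe that a shortest such path closes up into a hole.

\paragraph{Application}
Theorem~\ref{th: component} also shows that the ratio $\lambda/d$ need not be small, and that the negative eigenvalues play no role.

\begin{theorem}\label{th: gap}
Let $0<\epsilon\le1$ and $d\ge2$. Every $d$-regular graph on $n$ vertices with $\lambda_2\le(1-\epsilon)d$ has an induced cycle of length at least $\frac{\epsilon n}{3d}$.
\end{theorem}

\paragraph{Structure of the paper}
Section~\ref{sec: prelim} contains the notation and a standard consequence of the expander mixing lemma. Theorems~\ref{th: component} and~\ref{th: hole} are proved in Section~\ref{sec: proof}. Section~\ref{sec: gap}, which is not needed for Theorem~\ref{th: hole}, contains the proof of Theorem~\ref{th: gap}.

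\section{Preliminaries}\label{sec: prelim}
Let $G=(V,E)$ be a graph. For disjoint $A,B\subseteq V$, let $e(A,B)$ count the edges between $A$ and $B$. Let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, so that $N[A]=A\cup N(A)$. We identify paths and components with their vertex sets; thus $|P|$ is the number of vertices of $P$. If $G$ is $d$-regular with $d\ge1$, and $k\ge2$, then
\begin{equation}\label{eq: nbhd}
|N[P]|\le kd\qquad\text{for every path $P$ with }|P|\le k.
\end{equation}
Indeed, if $|P|\ge2$ then every vertex of $N[P]$ has a neighbour on $P$, and otherwise $|N[P]|\le d+1\le 2d$.

The one result we quote is the expander mixing lemma.

\begin{lemma}[Alon and Chung~\cite{AC88}; see also~\cite{KS06}]\label{l: eml}
If $A$ and $B$ are disjoint sets of vertices in an $(n,d,\lambda)$-graph, then
\[
e(A,B)\ge\frac{d}{n}|A||B|-\lambda\sqrt{|A||B|}.
\]
\end{lemma}

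It has the following well-known consequence.

\begin{lemma}\label{l: large}
Let $G$ be an $(n,d,\lambda)$-graph and let $m=\lambda n/d$. Every induced subgraph of $G$ with more than $3m$ vertices has exactly one component with more than $m$ vertices.
\end{lemma}
\begin{proof}
By Lemma~\ref{l: eml}, any two disjoint sets of more than $m$ vertices each are joined by an edge. So there is at most one such component. If there is none, collect components one at a time until their union $A$ has more than $m$ vertices. Then $|A|\le2m$, so the remaining components also contain more than $m$ vertices in total. They send no edge to $A$, a contradiction.
\end{proof}

\section{Existence of induced cycles}\label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{th: component}]
Call an induced path $P$ \textit{short} if $|P|\le k$, and in that case let $C(P)$ be the component of $G-N[P]$ with more than $m$ vertices. Choose a short path $P$ with $|C(P)|$ minimum and, subject to this, with $|P|$ minimum. Put $C=C(P)$. There are no edges between $P$ and $C$, and every vertex of $N(C)$ lies outside $P$ and has a neighbour on $P$.

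\smallskip
\textit{(i) No short path $P'\supseteq P$ meets $N[C]$.} The set $C(P')$ is connected, avoids $N[P]$ and has more than $m$ vertices, so $C(P')\subseteq C$. If $P'$ met $N[C]$, then $N[P']$ would meet $C$ and the inclusion would be strict, contrary to the choice of $P$. In particular, $P$ is not empty, since otherwise a single vertex of $C$ would violate (i).

\smallskip
\textit{(ii) For each end $x$ of $P$, some $x'\in N(C)$ has $x$ as its only neighbour on $P$.} Otherwise $N(C)\subseteq N[P-x]$, so $C$ is also a component of $G-N[P-x]$. Then $C(P-x)=C$, contrary to the minimality of $|P|$.

\smallskip
Appending $x'$ to $P$ at $x$ gives an induced path that meets $N[C]$. By (i) this path is not short, and so $|P|=k$. As $k\ge2$, the path $P$ has two distinct ends $x$ and $y$, and the vertices $x',y'$ given by (ii) are distinct. Both have a neighbour in the connected set $C$, so we may take a shortest path $R$ from $x'$ to $y'$ in $G[C\cup\{x',y'\}]$. The paths $P$ and $R$ are induced and disjoint, and the only edges between them are $xx'$ and $yy'$. Together they form an induced cycle of length at least $k+2$.
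\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: hole}]
Let $m=\lambda n/d$ and $k=\lceil L\rceil-1$, so that $k\ge2$ and $kd<Ld=n-3m$. By~\eqref{eq: nbhd}, for every path $P$ on at most $k$ vertices, $G-N[P]$ has more than $3m$ vertices. By Lemma~\ref{l: large}, exactly one of its components has more than $m$ vertices. Theorem~\ref{th: component} now gives an induced cycle of length at least $k+2>L$.
\end{proof}

\section{Graphs with an arbitrary spectral gap}\label{sec: gap}
Here we apply Theorem~\ref{th: component} with $m=n/2$, so that the uniqueness of the large component is automatic. Its existence follows from the isoperimetric inequality of Alon and Milman~\cite{AM85}, whose short derivation we include.

\begin{proof}[Proof of Theorem~\ref{th: gap}]
Let $G=(V,E)$ be the graph and let $M$ be its adjacency matrix. For $D\subseteq V$ with $|D|\le n/2$, the vector $f=\mathbf{1}_D-\frac{|D|}{n}\mathbf{1}_V$ is orthogonal to $\mathbf{1}_V$, and hence
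\begin{equation}\label{eq: iso}
e(D,V\setminus D)=f^{\top}(dI-M)f\ge\epsilon d\,\|f\|^2=\epsilon d\,|D|\left(1-\frac{|D|}{n}\right)\ge\frac{\epsilon d}{2}|D|.
\end{equation}

If $\frac{\epsilon n}{3d}\le3$, then a shortest cycle of $G$ is induced and long enough. Otherwise, let $k=\lceil\frac{\epsilon n}{3d}\rceil-1\ge2$. Let $P$ be a path on at most $k$ vertices and put $Z=N[P]$. By~\eqref{eq: nbhd}, $|Z|<\epsilon n/3\le n/3$. Suppose that every component of $G-Z$ has at most $n/2$ vertices. All edges leaving a component end in $Z$, so summing~\eqref{eq: iso} over the components gives
\[
d|Z|\ge\frac{\epsilon d}{2}(n-|Z|)>\frac{\epsilon dn}{3},
\]
a contradiction. Thus $G-N[P]$ has exactly one component with more than $n/2$ vertices, and Theorem~\ref{th: component} gives an induced cycle of length at least $k+2>\frac{\epsilon n}{3d}$.
\end{proof}

\end{document}
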